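\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\scr}{\mathrm{script}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
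\renewcommand{\epsilon}{\varepsilon}

\title{A separation theorem for planar and bounded-degree spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first-order spectra for which the models are required to be planar
or to have bounded degree. We prove that every set of numbers that is accepted,
in unary notation, by a nondeterministic multitape Turing machine in time
$o(n\log\log n)$ is the spectrum of a sentence whose finite models are graphs of
degree at most three. With a larger bound on the degree, time $O(n\log\log n)$ can
be allowed. Previously this was known for linear time. Moreover, we prove that
nondeterministic linear time suffices to accept (i)~every planar spectrum, without
any bound on the degree, and (ii)~the spectrum of every sentence whose finite models
exclude a fixed minor. Thus, the planar spectra form a proper subclass of the
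spectra of degree three.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1952 Scholz asked which sets of numbers are spectra, i.e., consist of the sizes of the
finite models of a first-order sentence \cite{sch52}. Some twenty years later an answer was
found in terms of machines: a set is a spectrum if and only if a nondeterministic Turing
machine accepts its elements $n$ in time polynomial in $n$ \cite{js74,fag74}. Here, and
throughout this paper, time is measured in the number $n$ itself and not in the length of its
binary notation.

One way to obtain finer information is to restrict the shape of the models. The survey
\cite{djmm12} proposes to do this for, among others, graphs of bounded tree-width, planar graphs,
and graphs of bounded degree. For tree-like models the situation is well understood. The spectra
of one unary function \cite{dfl97} and those of structures of bounded tree-width or
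clique-width \cite{fm04} are ultimately periodic, and so such models cannot simulate Turing
machines at all.

The other two restrictions were investigated by Dawar and Kopczy\'nski \cite{dk17}, whose work
is closest to ours. They proved that every set in nondeterministic linear time is a
bounded-degree spectrum, and that every bounded-degree spectrum is accepted in nondeterministic
time $n\,(\log n)^{O(1)}$. They also proved that planar models can simulate substantial
computations, and gave upper bounds for planar spectra. Consequently, neither class contains
all spectra. Their bounds leave two questions undecided. Is there a bounded-degree spectrum that
is not a planar spectrum? And is there a bounded-degree spectrum that cannot be accepted in
nondeterministic linear time? We answer both questions in the affirmative.

Let us explain the difficulty. In the usual encoding of a computation, each element of the model
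is labeled with the description of a constant number of steps. To go beyond linear time one would
like to use the technique of \cite{hpv75}: about $\log n$ steps are combined into one large step,
and each large step is looked up in a table. If the vocabulary has unary functions, then an
element can simply point to a table entry, and in this way $n$ elements account for $n\log n$
steps (cf.~\cite{gra90}). But many elements then point to the same entry, so the degree is
unbounded. In a structure of bounded degree, a fixed sentence distinguishes only finitely many
kinds of elements. If the $\log n$ bits of a large step are written down as labels, then they
occupy about $\log n$ elements and nothing is gained.

We store these bits in the edges. A \emph{record} is a path of $B$ elements, and a data value is a
permutation of the record. There are $B!$ such values, so that $B=O(\log n/\log\log n)$ elements
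suffice for a large step. (The corresponding fact about the storage capacity of pointer machines is
known, see \cite{veb89}.) A first-order sentence cannot decode such a value. It can, however,
check that two values are equal, provided that the two records are joined by edges that form an
isomorphism; edges of this kind are used in \cite[Example~3.1]{ev20} to express that a storage
configuration is copied. We show that equality tests are all that is needed. Each entry of the
table is constructed once, by adjacent transpositions, in a negligible part of the model. After that it
is only copied, and each look-up is an equality test with a private copy. The contents of the
tapes are checked by equality tests too, using time stamps. Sorting and time stamps are familiar tools
for checking the memory accesses of a computation \cite{gs89,begkn94}. Our first main result is that
\begin{itemize}
\item every set in nondeterministic time $o(n\log\log n)$ is the spectrum of a sentence whose
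finite models are graphs of degree at most three, and every set in nondeterministic time
$O(n\log\log n)$ is a bounded-degree spectrum (cf.\ Theorem~\ref{thm:sim}).
\end{itemize}

Our second main result says that such a saving is impossible for planar models. First-order
properties of planar graphs can be tested in linear time on a random access machine \cite{fg01}, but this is
not good enough here, because the names of the vertices alone take $n\log n$ bits. We therefore
work with encodings of $O(n)$ bits in which vertices have no names. We prove that
\begin{itemize}
\item every planar spectrum is accepted by a nondeterministic multitape Turing machine in linear time
(cf.\ Theorem~\ref{thm:planar}), and so is every spectrum over the graphs that have a layout with a
fixed number of queues (cf.\ Theorem~\ref{thm:queue}).
\end{itemize}
No bound on the degree is assumed in these two theorems. Together with the nondeterministic time
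hierarchy \cite{zak83} and the queue layouts of \cite{djmmuw20}, we obtain that
\begin{itemize}
\item every planar spectrum is a spectrum of degree three, and there is a spectrum of degree three
that is neither a planar spectrum nor the spectrum of a sentence whose finite models exclude a fixed
minor (cf.\ Theorem~\ref{thm:main}).
\end{itemize}

\section{Preliminaries}

\subsection{Mathematical Notions}

Natural numbers start at $0$, and for $n\in\nat$ we write $[n]$ for $\{0,\dots,n-1\}$. Logarithms
have base~$2$, and $\bin(n)$ is the binary notation of $n$, least significant bit first. A statement
holds \emph{for large $N$} if it fails for only finitely many $N$. An equation between values of partial
functions includes the assertion that both sides are defined.

Graphs are finite, undirected, and simple. A graph is \emph{subcubic} if every vertex has at most three
neighbours. It is \emph{$d$-degenerate} if its vertices can be ordered such that every vertex has at most $d$
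later neighbours. The class of planar graphs is denoted by $\cP$. Planar graphs are $5$-degenerate.

\subsection{Structures and Spectra}

\begin{quote}\emph{From now on, structures are finite and nonempty, and sentences are first-order
sentences with equality. Except in Section~\ref{sec:queue}, vocabularies consist of finitely many relation
symbols of positive arity.}\end{quote}

The \emph{Gaifman graph} of a structure has the elements of the structure as vertices, and two distinct
elements are adjacent if they occur together in a tuple of some relation. The \emph{spectrum}
$\spec(\phi)$ of a sentence $\phi$ is the set of sizes of its models. For a class $\cC$ of graphs,
$\spec_\cC(\phi)$ is the set of sizes of those models whose Gaifman graph is in $\cC$. A set $X$ of positive
integers is
\begin{itemize}
\item a \emph{planar spectrum} if $X=\spec_\cP(\phi)$ for some sentence $\phi$,
\item a \emph{bounded-degree spectrum} if $X=\spec(\phi)$ for some sentence $\phi$ such that the Gaifman
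graphs of its models have bounded degree, and
\item a \emph{subcubic spectrum} if $X=\spec(\phi)$ for some sentence $\phi$ with just one binary relation
symbol, all of whose models are subcubic graphs.
\end{itemize}
The first definition is a liberal one. One may require in addition that the degree is bounded, or that $\phi$
has planar models only (cf.~\cite{dk17}). This leads to subclasses of the planar spectra, to which our
separation theorem applies as well.

\begin{observation}\label{ob:closure}
The subcubic spectra and the bounded-degree spectra are closed under finite unions, and under adding or
removing finitely many positive integers.
\end{observation}

\begin{proof}
For a union we take the disjunction, where each disjunct declares the relations that it does not use to be
empty. A single size can be forbidden by a sentence, and it can be added by admitting the structure of that
size in which all relations are empty.
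\end{proof}

We will use the following normal form. Distances are taken in the Gaifman graph.

\begin{proposition}[\cite{sb99}]\label{pro:local}
Every sentence is equivalent to a sentence $\exists x_1\cdots\exists x_l\,\forall y.\,\psi$ such that, for some
$r\in\nat$, all quantifiers of $\psi$ are restricted to the elements at distance at most $r$ from $y$.
\end{proposition}

\subsection{Machines and Automata}

For a function $t$ with $t(n)\geq n$, we denote by $\NTIME(t)$ the class of all sets $X$ of positive integers for
which there is a nondeterministic multitape Turing machine that accepts $1^n$ if and only if $n\in X$, and
that has an accepting computation of $O(t(n))$ steps for every $n\in X$. The nondeterministic time hierarchy
theorem holds for languages over a one-letter alphabet. We need only the following case.

\begin{proposition}[\cite{zak83}]\label{pro:zak}
If $t$ is time-constructible and $n=o(t(n))$, then $\NTIME(t)$ is not contained in $\NTIME(n)$.
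\end{proposition}

Consider an alphabet that is divided into opening brackets, closing brackets, and other letters. A
well-bracketed word is viewed as the structure that consists of its positions, their letters, their linear
order, and the matching of the brackets. A \emph{visibly pushdown automaton} reads the word from left to
right. It pushes one symbol at each opening bracket, pops one symbol at each closing bracket, and does not
consult the pushdown at other letters.

\begin{proposition}[\cite{am09}]\label{pro:vpa}
For every sentence about well-bracketed words there is a deterministic visibly pushdown automaton that accepts a
well-bracketed word, by final state, if and only if the word satisfies the sentence.
\end{proposition}

\section{Lines}

It is inconvenient to encode computations directly in subcubic graphs. In this section we introduce more
flexible structures, and show that they can be turned into subcubic graphs at the cost of a constant factor
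in size.

A \emph{line vocabulary} consists of unary and binary relation symbols, among them the unary symbol $\Odd$
and the binary symbols $\mathrm{succ}$, $h_0$, and $h_1$. A \emph{line of length $N$} is a structure over
such a vocabulary with universe $[N]$, in which every binary relation is a partial injective function,
$\mathrm{succ}(x)=x+1$ for $x<N-1$, $\Odd$ is the set of odd numbers, and $h_0$ and $h_1$ are the
restrictions of the function $h(x)=\lfloor x/2\rfloor$ to the even and the odd numbers, respectively.
The elements of a line are called \emph{positions} and its binary relations are called \emph{injections}.

Labels from a finite set are represented by unary relations. One such family of labels is reserved for
letters. A line \emph{carries} the word $u$ if its first $|u|$ positions are labeled by the letters of $u$ and the
remaining positions are blank.

\subsection{From Lines to Graphs}

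First-order logic cannot express that a successor relation has no cycles. As in \cite{dk17}, a second
function that advances at a different speed takes care of this.

\begin{lemma}\label{lm:axioms}
For every line vocabulary there is a sentence whose models are, up to isomorphism, exactly the lines.
\end{lemma}

\begin{proof}
The sentence says that all binary relations are partial injective functions, and that exactly one element,
called $0$, has no predecessor. Hence $\mathrm{succ}$ consists of one path and possibly some cycles. Writing $x+1$ for
$\mathrm{succ}(x)$, we further require that $0$ is even, that parity alternates along $\mathrm{succ}$, and that
$h_0$ and $h_1$ are defined exactly on the even and on the odd elements. Their union $h$ has to satisfy $h(0)=0$ and,
whenever $x+1$ exists,
\[
h(x+1)=h(x)\ \text{ if $x$ is even,}\qquad h(x+1)=h(x)+1\ \text{ if $x$ is odd.}
\]
Suppose that there is a cycle, and let $x$ be on a shortest one, of length $k$. Then $k$ is even. Going once around
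the cycle we find that $k/2$ applications of $\mathrm{succ}$ lead from $h(x)$ back to $h(x)$. This contradicts the
minimality of $k$. So there is only the path, and on it the conditions determine $\Odd$ and $h$.
\end{proof}

For a sentence $\psi$ over a line vocabulary, let $\mathrm{len}(\psi)$ be the set of lengths of the lines that
satisfy $\psi$.

\begin{lemma}\label{lm:graphs}
For every line vocabulary $\tau$ there is an integer $c\geq 1$ such that the following hold for every sentence $\psi$
over $\tau$.
\begin{enumerate}
\item[(1)] For every $r\in\nat$, the set $\{cN+r\mid N\in\mathrm{len}(\psi)\}$ is a subcubic spectrum.
\item[(2)] For every integer $C\geq 1$, the set $\{n\mid Cn\in\mathrm{len}(\psi)\}$ is a bounded-degree spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:axioms} we may assume that every model of $\psi$ is isomorphic to a line. Let $\tau$ have $k$ symbols.

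(1) A \emph{gadget} consists of a path $v_0,v_1,\dots,v_{2k+1}$, two further vertices that form a triangle
with $v_0$, two leaves attached to $v_{2k+1}$, and one leaf attached to each of $v_1,\dots,v_{2k}$. The leaf at $v_i$
is \emph{port $i$}. A gadget has $c=4k+6$ vertices. We encode a line by a graph with one gadget for every position,
and $r$ isolated vertices. If the $j$th symbol of $\tau$ is an injection that maps $x$ to $y$, then we join port
$2j-1$ of $x$ to port $2j$ of $y$. If it is a unary relation that contains $x$, then we join these two ports of $x$.

Every port receives at most one additional edge. Thus the graph is subcubic, its vertices of degree three induce
exactly the paths $v_0,\dots,v_{2k+1}$, and its only triangles are those at the vertices $v_0$. So first-order formulas can
determine the gadget of a vertex and its role in that gadget. It follows that a sentence can say that a graph consists of
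gadgets, admissible edges between ports, and $r$ isolated vertices, and that the structure encoded on the vertices $v_0$
satisfies $\psi$.

(2) We represent a structure with universe $V\times[C]$ by a structure with universe $V$, using $C$ copies of every unary symbol
and $C^2$ copies of every binary symbol. The sentence $\psi$ is translated by replacing every quantifier with a quantifier over
$V$ followed by a conjunction or disjunction over $[C]$. The models of the translation have degree at most $2Ck$.
\end{proof}

\subsection{Short Computations}

A line of length $N$ has room for the complete space-time diagram of a computation with fewer than $\sqrt N$ steps. We will use this to
prescribe the word that is carried by the line. The output of a one-tape machine is the content of its tape when it halts;
the tape is infinite to the right only.

\begin{lemma}\label{lm:short}
Let $Z$ be a deterministic one-tape Turing machine that receives two input words on two tracks. There is a line vocabulary
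such that for every word $p$ there is a sentence $\zeta_p$ over that vocabulary with the following properties, for large $N$.
\begin{enumerate}
\item[(1)] If a line of length $N$ satisfies $\zeta_p$, then $Z$ halts on $(p,\bin(N-1))$ and the line carries its output.
\item[(2)] If $Z$ halts on $(p,\bin(N-1))$ within $\sqrt N/2$ steps, then some line of length $N$ satisfies $\zeta_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two further injections $u$ and $v$. The sentence says that $u(0)$ is the last position, that $u(i+1)$ is defined if and only
if $u(i)$ is defined and $h(u(i))\neq 0$, and that in this case $u(i+1)=h(u(i))$. Then the parities of $u(0),u(1),\dots$ are the bits of
$\bin(N-1)$. It also says that $v(0)$ is some position $W\geq 1$, that $v(x+1)$ is defined if and only if $v(x)$ is defined and is not the
last position, and that in this case $v(x+1)=v(x)+1$. Then $v(x)=x+W$ for $x<N-W$. This arranges the positions in rows of width $W$, the
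first row being the complement of the range of $v$. The first and last columns are marked by propagating marks along $v$.

The remaining conditions are those of the usual computation tableau. An initial sequence of complete rows is labeled by configurations of
$Z$, the head never leaves a row, and consecutive rows obey the transition function. The first row contains the whole initial
configuration; the word $p$ is spelled out in the sentence and the bits are taken from $u$. The letter carried by a position of the first row
is propagated along its column, and positions outside the first row carry a blank. Finally, the last labeled row is a halting configuration
whose tape symbols are the propagated letters. These conditions imply~(1). For (2) we take $W=\lfloor\sqrt N\rfloor$.
\end{proof}

\section{Permutations as Data}

\subsection{Records, Fields, and Links}

Let $D\geq 2$, and let $B$ be the least integer with $B!\geq D$. We identify each $a\in[D]$ with the permutation of $[B]$ that has number $a$ in
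lexicographic order. In particular, $0$ is the identity.

The \emph{records} of a line of length $N$ are the intervals $R_i=\{iB,\dots,iB+B-1\}$ with $i<\lfloor N/B\rfloor$. Some injections
will be used as \emph{fields}. If a field $\pi$ maps $R_i$ onto itself, then its \emph{value} $\pi[R_i]$ is the permutation
$j\mapsto\pi(iB+j)-iB$ of $[B]$. Otherwise its value is undefined. An injection $g$ \emph{links} $R_i$ to $R_{i'}$ if $g(iB+j)=i'B+j$ for every
$j\in[B]$. We also allow the identity function as a link from a record to itself. If $g$ links $R$ to $R'$, then we say that the field $\pi$ of
$R$ \emph{agrees} with the field $\pi'$ of $R'$ if
\[
g(\pi(x))=\pi'(g(x))\quad\text{for every } x\in R .
\]

\begin{example}
Let $B=3$. Let $\pi$ exchange $0$ and $2$ and fix $1$, and let $\pi'$ exchange $6$ and $8$ and fix $7$. The injection $g$ with $g(x)=x+6$ for $x\in[3]$
links $R_0$ to $R_2$, and $\pi$ agrees with $\pi'$. Both values are the last of the six permutations of $[3]$, i.e., the number $5$. \qed
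\end{example}

We will not express directly that a field maps a record to itself. Instead, this property is inherited along links.

\begin{lemma}\label{lm:agree}
Let the field $\pi$ of $R$ agree with the field $\pi'$ of $R'$. If one of the values $\pi[R]$ and $\pi'[R']$ is defined, then both are defined and they are equal.
\end{lemma}

\begin{proof}
Let $g$ be the link. If $\pi(R)=R$, then $\pi'(R')=g(\pi(R))=R'$. If $\pi'(R')=R'$, then $g(\pi(R))=R'=g(R)$, and hence $\pi(R)=R$ because $g$ is injective on the
whole line. In both cases the values are equal because $g$ is a translation on $R$.
\end{proof}

Suppose that the set $\First$ of multiples of $B$ is available as a unary relation. Then the following are first-order conditions. A label is constant on each record
if it does not change from $x$ to $x+1$ unless $x+1\in\First$. A record with a given label is linked by $g$ to some record if $g$ is defined on its positions, maps its
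first position into $\First$, and satisfies $g(x+1)=g(x)+1$ inside the record. Agreement of fields, and conditions on the label of the linked record, are checked position by position.
None of these formulas depends on $B$. Labels of records will always be required to be constant on records. The fewer than $B$ positions after the last record cannot be the target
of a link from a record, and in the lines that we construct they remain unlabeled.

\subsection{Table Look-Up}

Let $\Lambda$ be a finite set. A \emph{table} is a nonempty set $\cT\subseteq\Lambda\times[D]^3$, and its elements are its \emph{entries}.

We associate with $\cT$ a sequence $p_0,\dots,p_H$ of triples of permutations of $[B]$, as follows. The triple $p_0$ consists of identities. In the passage from $p_i$ to
$p_{i+1}$, each component $\sigma$ is either kept or replaced by $\sigma\circ(j\;\,j{+}1)$ for some $j<B-1$. We go through the entries of $\cT$ in a fixed order, and for each entry
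$(\lambda,a_1,a_2,a_3)$ we extend the sequence by at least one and at most $B^2$ triples, such that it ends in $(a_1,a_2,a_3)$. This can be done by bubble sort. We say that the last
of these triples \emph{completes} the entry.

The word $\scr(\cT)$ has length $(H+1)B$. For $i\leq H$ and $j\in[B]$, its letter at position $iB+j$ tells whether $j=0$, whether $i$ equals $0$, $1$, or $H$, for which components
the transposition $(j\;\,j{+}1)$ is applied to $p_i$, and, if $p_i$ completes an entry, the label $\lambda$ of that entry. The alphabet of this word depends on $\Lambda$ only.
Clearly, $\scr(\cT)$ can be computed from $\cT$ in time polynomial in $D$.

The next lemma provides as many reliable copies of table entries as there are records. It uses three fields $\kappa_1,\kappa_2,\kappa_3$ and optional \emph{copy labels} from $\Lambda$.
A record $R$ is a \emph{copy of} $(\lambda,a_1,a_2,a_3)$ if it has copy label $\lambda$ and $\kappa_k[R]=a_k$ for $k=1,2,3$.

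\begin{lemma}\label{lm:table}
There is a sentence $\theta$, depending on $\Lambda$ only, such that the following hold for every $D$, every table $\cT$, and every line that carries $\scr(\cT)$.
\begin{enumerate}
\item[(1)] If the line satisfies $\theta$, then $\First$ is the set of multiples of $B$, an injection $e$ links every record to the next one, and every record that has a copy label is
a copy of an entry of $\cT$.
\item[(2)] Let $E_0,\dots,E_{K-1}$ be a list of entries in which equal entries are consecutive, where $K$ is at most the number of records. Then the additional symbols of $\theta$ can be
interpreted such that $\theta$ holds and $R_i$ is a copy of $E_i$ for every $i\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The script marks position $B$. So we can force $e(x)=x+B$ in the same way as for $v$ in Lemma~\ref{lm:short}. We require that $0$ is the only position of $R_0$ in $\First$, and that
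$x\in\First$ if and only if $e(x)\in\First$, whenever $e(x)$ is defined.

Next we use three further fields $\rho_1,\rho_2,\rho_3$. They are required to be the identity on $R_0$. For $i<H$, $x\in R_i$, and $k=1,2,3$ we require
\[
\rho_k(e(x))=e(\rho_k(x')),
\]
where $x'=x+1$ if the script prescribes a transposition for component $k$ at $x$, $x'=x-1$ if it prescribes one at $x-1$, and $x'=x$ otherwise. By induction on $i$, the values
$\rho_1[R_i],\rho_2[R_i],\rho_3[R_i]$ are defined and form the triple $p_i$, for every $i\leq H$. If $p_i$ completes an entry, then we call $R_i$ the \emph{original} of that entry.

Finally, every record $R$ with copy label $\lambda$ is labeled as \emph{new} or as \emph{repeated}. If it is new, then an injection $g$ links it to an original with script label $\lambda$,
and the fields $\kappa_k$ of $R$ agree with the fields $\rho_k$ of that original. If it is repeated, then it is not $R_0$, the preceding record has copy label $\lambda$, and the fields
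$\kappa_k$ of the two records agree along $e$. This ends the description of $\theta$.

Property (1) follows from Lemma~\ref{lm:agree}, by induction on the number of the record. For (2) we label the first copy of each entry as new and the others as repeated. Every original
is then the target of at most one link, so $g$ is injective.
\end{proof}

\section{The Simulation Theorem}

\subsection{Pushdown Machines with Large Alphabets}

An \emph{$\ell$-pushdown machine over $[D]$} has no input. Its states and its pushdown symbols are elements of $[D]$, its initial state is $0$, and some states are final. Its transitions are of
the form $(o,q,a,q')$, where the operation $o$ is $\push_j$, $\pop_j$, or $\stay$, with $1\leq j\leq\ell$. Such a transition leads from state $q$ to state $q'$. It pushes $a$ on pushdown $j$,
or pops $a$ from pushdown $j$ (which is possible only if $a$ is the top symbol), or leaves the pushdowns as they are. An \emph{accepting run} is a nonempty sequence of transitions that can be
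executed from the initial state and empty pushdowns, and that ends in a final state.

The next lemma is the linear speed-up of \cite{hs65}, with attention to the size of the resulting machine.

\begin{lemma}\label{lm:speedup}
Let $M$ be a nondeterministic multitape Turing machine that accepts $\{1^n\mid n\in X\}$, and let it have an accepting computation of at most $t(n)$ steps for every $n\in X$, where $t(n)\geq n$.
There are positive integers $\ell$, $\mu$, and $c_1$ such that for all $n$ and $w$ with $1\leq w\leq n\leq 2^{2^w}$ there is an $\ell$-pushdown machine $P_{n,w}$ over $[D]$, where $D=2^{\mu w}$, with the
following properties.
\begin{enumerate}
\item[(1)] If $P_{n,w}$ has an accepting run, then $n\in X$.
\item[(2)] If $n\in X$, then $P_{n,w}$ has an accepting run of length at most $c_1t(n)/w$.
\item[(3)] $P_{n,w}$ can be computed from $\bin(n)$ and $w$ in time polynomial in $D$.
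\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ convert $\bin(n)$ into $1^n$, which takes $O(n)$ steps, and then run $M$. We represent every tape of $M'$ by two pushdowns, with sufficiently many blanks at their bottoms. Let $\ell$ be the
number of these pushdowns and $\Gamma$ their alphabet. One step of $M'$ replaces the top symbol of every pushdown by a word of length at most two.

The pushdown symbols of $P_{n,w}$ are the \emph{blocks} in $\Gamma^w$. The machine first pushes any number of blank blocks on each pushdown. Then it pushes the blocks of $\bin(n)$, padded with blanks at
the lower end. From then on it keeps in its state the state of $M'$ and, for each pushdown of $M'$, a buffer with its topmost symbols. Initially the buffers are empty. The machine works in rounds of three phases.
First, each buffer with fewer than $w$ symbols is extended at its lower end by popping a block. Second, one $\stay$-transition simulates at most $w$ steps of $M'$ on the buffers. Third, from each buffer with at least $2w$
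symbols the lowest $w$ symbols are removed and pushed. Thus buffers have fewer than $2w$ symbols between rounds, and always fewer than $3w$. A state is final if it contains an accepting state of $M'$.

There are $2^{O(w)}+O(\log n)=2^{O(w)}$ states and blocks, where the constants depend on $M$ only. This determines $\mu$. Properties (1) and (3) are clear from the construction. For (2), note that $O(t(n)/w)$ blocks and
$O(t(n)/w)$ rounds suffice, and that a round has at most $2\ell+1$ transitions.
\end{proof}

\subsection{Checking a Run}

Let $P$ be an $\ell$-pushdown machine over $[D]$. Its table $\cT(P)$ contains
\begin{itemize}
\item the entry $((o,f),q,a,q')$ for every transition $(o,q,a,q')$, where $f=1$ if $q'$ is final and $f=0$ otherwise,
\item the entry $(\inc,a,a+1,a+1)$ for every $a<D-1$, and
\item the entry $(\wrap,D-1,0,0)$.
\end{itemize}
The set $\Lambda$ of labels depends on $\ell$ only. The last two kinds of entries serve to count in base $D$.

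Intuitively, each step of a run is described by one record. The steps are numbered, and each pushdown is represented by a single number, namely that of the step in which its top symbol was pushed. A step that pops a
symbol is linked to the step that pushed it. The sentence cannot see where this link leads, but it can compare the two numbers.

\begin{lemma}\label{lm:run}
For all $\ell,s\geq 1$ there is a sentence $\chi$ such that the following hold for every $D\geq 2$, every $\ell$-pushdown machine $P$ over $[D]$, and every line of length $N$ that carries $\scr(\cT(P))$.
\begin{enumerate}
\item[(1)] If the line satisfies $\chi$, then $P$ has an accepting run.
\item[(2)] If $P$ has an accepting run of length $T$ such that $T<D^s$ and $(s+1)T\leq\lfloor N/B\rfloor$, then the additional symbols of $\chi$ can be interpreted such that $\chi$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The sentence $\chi$ is the conjunction of the sentence $\theta$ of Lemma~\ref{lm:table} and the conditions below, which use new labels and injections.

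A nonempty initial segment of the line is marked, and it is followed by a position in $\First$. Its records are called \emph{steps}; step $i$ is the record $R_{i-1}$. Every step has a label $(o,f,k)$, where $o$ is an
operation, $f\in\{0,1\}$, and $1\leq k\leq s$. There are three fields $q$, $a$, and $q'$, and there are $s$-tuples of fields $z$, $z'$, $y_j$, and $y'_j$ for $1\leq j\leq\ell$. The values of an $s$-tuple are read as the digits of
a number in base $D$, least significant digit first. We say that a step \emph{looks up} $(\lambda,\pi_1,\pi_2,\pi_3)$ if it is linked to a record with copy label $\lambda$, and its fields $\pi_1,\pi_2,\pi_3$ agree with the fields
$\kappa_1,\kappa_2,\kappa_3$ of that record. A step performs at most $s+1$ look-ups, and each of them has its own injection. We require the following.
\begin{enumerate}
\item[(a)] In the first step, $q$ and all fields of $z,y_1,\dots,y_\ell$ are the identity. In the last step, $f=1$.
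\item[(b)] The fields $q',z',y'_1,\dots,y'_\ell$ of a step agree along $e$ with the fields $q,z,y_1,\dots,y_\ell$ of the next step, if there is one.
\item[(c)] A step with label $(o,f,k)$ looks up $((o,f),q,a,q')$.
\item[(d)] It also looks up $(\wrap,z_d,z'_d,z'_d)$ for every $d<k$, and $(\inc,z_k,z'_k,z'_k)$. For $d>k$, its fields $z_d$ and $z'_d$ agree.
\item[(e)] If $o=\push_j$, then $y'_j$ agrees with $z'$. If $o$ is neither $\push_j$ nor $\pop_j$, then $y'_j$ agrees with $y_j$.
\item[(f)] If $o=\pop_j$, then the step is linked, by one further injection, to a step with operation $\push_j$. The fields $(y_j,a,y'_j)$ of the former agree with the fields $(z',a,y_j)$ of the latter.
\end{enumerate}

To prove (1), consider a line that satisfies $\chi$, with $T$ steps. We use Lemmas~\ref{lm:agree} and~\ref{lm:table}(1) throughout. By (c), the values of $q$, $a$, and $q'$ are defined in every step, and with $o$ they form a transition of $P$.
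By (a) and (b), the states of these transitions fit together, and they lead from the initial state to a final state. By (a), (b), (d), and induction on $i$, in step $i$ the tuples $z$ and $z'$ have the values $i-1$ and $i$, respectively.
In particular, the value of $z'$ identifies a step and is never $0$. It remains to show that the transitions can be executed.

\smallskip
\noindent{\bf Statement.} For $1\leq i\leq T$, the transitions of steps $1,\dots,i$ can be executed. The values of $y_j$ and $y'_j$ in step $i$ are the numbers of the steps that pushed the top symbol of pushdown $j$ before and after step $i$,
respectively, with $0$ standing for an empty pushdown.

\smallskip
\noindent\emph{Proof of Statement.} We use induction on $i$. The assertion about $y_j$ follows from (a) if $i=1$, and from (b) and the induction hypothesis otherwise. If the operation of step $i$ is not $\pop_j$, then the assertion about $y'_j$
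follows from (e). Transitions that do not pop can always be executed.

Now let the operation be $\pop_j$, and let $b$ be the value of $y_j$. By (f), step $i$ is linked to a step in which $z'$ has value $b$. Hence $b\neq 0$ and the linked step is step $b$. So pushdown $j$ is not empty, $b<i$, and the top symbol was
pushed in step $b$. The fields $a$ of the two steps agree, and therefore the transition can be executed. Afterwards pushdown $j$ is the same as before step $b$. Since $y'_j$ in step $i$ agrees with $y_j$ in step $b$, the assertion about $y'_j$ follows
from the induction hypothesis for $b$. This proves the Statement, and with it~(1).

\smallskip
To prove (2), we describe the $i$th transition of the run in step $i$, with the values found above. The numbers have at most $s$ digits because $T<D^s$. There is a record after the last step because $T<(s+1)T$. We list the at most $(s+1)T$ entries that
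are looked up, with their multiplicities, and sort this list. Lemma~\ref{lm:table}(2) provides a separate copy for each look-up, so the links to these copies are injective. The links in (f) are injective because a symbol that was pushed is popped at most once.
\end{proof}

\subsection{Choice of the Parameters}

In the next lemma it is important that the vocabulary does not depend on $\alpha$ and $r$, because the factor $c$ of Lemma~\ref{lm:graphs} depends on the vocabulary.

\begin{lemma}\label{lm:param}
Let $M$, $X$, and $t$ be as in Lemma~\ref{lm:speedup}. There are a line vocabulary $\tau$ and a real number $\epsilon>0$ with the following property. Let $\nu(N)=\lfloor\alpha N\rfloor+r$, where $\alpha>0$ is rational and $r\in\nat$, and
suppose that $t(\nu(N))\leq\epsilon N\log\log N$ for large $N$. Then there is a sentence $\psi$ over $\tau$ such that, for large $N$,
\[
N\in\mathrm{len}(\psi)\quad\text{if and only if}\quad\nu(N)\in X .
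\]
\end{lemma}

\begin{proof}
Let $\ell$, $\mu$, and $c_1$ be given by Lemma~\ref{lm:speedup}. Let $Z$ be a one-tape machine that receives a word $p$ describing $\alpha$, $r$, and a positive integer $m$, together with $\bin(N-1)$. It computes
\[
n=\nu(N),\qquad w=\lfloor(\log N)/m\rfloor,\qquad D=2^{\mu w},
\]
and outputs $\scr(\cT(P_{n,w}))$. For fixed $p$ and large $N$ we have $1\leq w\leq n\leq 2^{2^w}$, so that $P_{n,w}$ exists. The running time of $Z$ is polynomial in $|p|+\log N+D$. Hence there is an integer $c_2\geq 1$, depending on $M$ only,
such that for every $p$ the running time is at most $D^{c_2}$ for large $N$. We define
\[
m=4\mu c_2,\qquad s=2m,\qquad \epsilon=\frac{1}{8m(s+1)c_1},\qquad \psi=\zeta_p\wedge\chi ,
\]
where $\zeta_p$ and $\chi$ are the sentences of Lemmas~\ref{lm:short} and~\ref{lm:run}. We let them share only the fixed symbols of lines and the labels for letters. The vocabulary of $\psi$ and the number $\epsilon$ depend on $M$ only.

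Let $N$ be large. If a line of length $N$ satisfies $\psi$, then it carries $\scr(\cT(P_{n,w}))$. So $P_{n,w}$ has an accepting run, and $n\in X$.

Conversely, let $n\in X$. Since $D^{c_2}\leq N^{1/4}\leq\sqrt N/2$, some line of length $N$ satisfies $\zeta_p$. Since $w\geq(\log N)/(2m)$, the machine $P_{n,w}$ has an accepting run whose length $T$ satisfies
\[
(s+1)T\;\leq\;\frac{2m(s+1)c_1\,t(n)}{\log N}\;\leq\;\frac{N\log\log N}{4\log N}\,.
\]
From $(B-1)!<D\leq N$ and Stirling's formula we get $B\leq 2\log N/\log\log N$. Therefore
\[
\lfloor N/B\rfloor\;\geq\;\frac{N}{2B}\;\geq\;\frac{N\log\log N}{4\log N}\;\geq\;(s+1)T .
\]
Moreover, $D^s\geq 2^{2mw}\geq N>T$. By Lemma~\ref{lm:run}(2), the line can be made to satisfy $\chi$ as well.
\end{proof}

\begin{theorem}\label{thm:sim}
Let $X\in\NTIME(t)$.
\begin{enumerate}
\item[(1)] If $t(n)=o(n\log\log n)$, then $X$ is a subcubic spectrum.
\item[(2)] If $t(n)=O(n\log\log n)$, then $X$ is a bounded-degree spectrum.
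\end{enumerate}
\end{theorem}

\begin{proof}
After multiplying $t$ by a constant we have a machine $M$ as in Lemma~\ref{lm:speedup}. Let $\tau$ and $\epsilon$ be given by Lemma~\ref{lm:param}.

(1) Let $c$ be the factor that Lemma~\ref{lm:graphs} associates with $\tau$. For every $r\in[c]$, the function $\nu(N)=cN+r$ satisfies the hypothesis of Lemma~\ref{lm:param}. So, by Lemma~\ref{lm:graphs}(1), there is a subcubic spectrum that
differs from $\{n\in X\mid n\equiv r \pmod c\}$ in finitely many elements. Now apply Observation~\ref{ob:closure}.

(2) Choose an integer $C\geq 1$ such that $t(n)\leq\epsilon Cn\log\log n$ for large $n$. Then $\nu(N)=\lfloor N/C\rfloor$ satisfies the hypothesis of Lemma~\ref{lm:param}. By Lemma~\ref{lm:graphs}(2), there is a bounded-degree spectrum that differs from
$X$ in finitely many elements, and Observation~\ref{ob:closure} applies again.
\end{proof}

\section{Spectra in Linear Time}

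We now turn to upper bounds. In both cases the machine guesses an encoding of a labeled graph by a word of length $O(n)$, and then evaluates the sentence deterministically in $O(n)$ steps. We first dispose of relations of higher arity, in the usual way.
A \emph{labeling} of a graph with edge relation $E$ is an expansion of it by unary relations and by binary relations that are contained in $E$.

\begin{lemma}\label{lm:label}
For every sentence $\phi$ and every $d\in\nat$ there is a sentence $\phi'$ such that the following are equivalent for every $d$-degenerate graph $G$.
\begin{enumerate}
\item[(1)] $\phi$ has a model on the vertex set of $G$ whose Gaifman graph is a subgraph of $G$.
\item[(2)] Some labeling of $G$ satisfies $\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use binary symbols $E_1,\dots,E_d$, and we let $E_0$ stand for equality. For every symbol $S$ of $\phi$, of arity $k$, and every $I=(i_1,\dots,i_k)\in\{0,\dots,d\}^k$, we use a unary symbol $U_{S,I}$. We obtain $\phi'$ by replacing
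$S(x_1,\dots,x_k)$ with
\[
\bigwedge_{j<j'}\big(x_j=x_{j'}\vee E(x_j,x_{j'})\big)\;\wedge\;\exists u.\bigvee_I\Big(U_{S,I}(u)\wedge\bigwedge_j E_{i_j}(u,x_j)\Big).
\]
The first conjunct ensures that (2) implies (1). For the converse, we order $G$ as in the definition of degeneracy and let $E_i(u,v)$ hold if $v$ is the $i$th later neighbour of $u$. The elements of a tuple in $S$ form a clique, so the tuple can be recorded by
a label $U_{S,I}$ at its earliest element.
\end{proof}

\subsection{Planar Graphs}

We use the classical encoding of a planar graph by a walk around a spanning tree \cite{mul67}. A \emph{contour word} consists of arrows $\downarrow$ and $\uparrow$, and of brackets $\langle_\delta$ and $\rangle_\delta$ with $\delta\in\{-1,0,1\}$.
Its arrows form a balanced word, and its first and last letters are a matching pair of arrows. The arrows describe the depth-first traversal of a rooted tree: $\downarrow$ creates a vertex and moves to it, and $\uparrow$ returns to the parent.
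Every bracket belongs to the vertex that is current when it is read. The \emph{depth} of a bracket or of a letter $\downarrow$ is the depth of its vertex. We require that the brackets, taken by themselves, form a balanced word too, and that
two matching brackets have the same index $\delta$, which is the depth of the closing bracket minus the depth of the opening one.

The \emph{graph of a contour word} consists of the tree and of an edge between the vertices of any two matching brackets. Loops and repeated edges are ignored. To describe a labeling, we let each $\downarrow$ list the unary relations that contain its
vertex and the binary relations that hold between that vertex and its parent, in either direction. Similarly, each opening bracket lists binary relations for its edge.

\begin{example}
The graph of the contour word $\downarrow\,\downarrow\,\langle_0\,\uparrow\,\downarrow\,\rangle_0\,\uparrow\,\uparrow$ is a triangle. It has a root with two children, and the brackets join the children. \qed
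\end{example}

\begin{observation}\label{ob:contour}
The graph of a contour word is planar. Every labeled connected planar graph with $n$ vertices is described by a contour word of length at most $8n$.
\end{observation}

\begin{proof}
Draw the tree on a sphere. Cutting the sphere along the tree gives a disc, whose boundary is the depth-first traversal. Balanced brackets correspond to chords of this disc that do not cross. Conversely, given a connected plane graph, take a breadth-first
spanning tree and write down the ends of the remaining edges as they are met in a walk around it. The depths of adjacent vertices differ by at most one. There are $2n$ arrows and at most $6n$ brackets.
\end{proof}

Following \cite{bak94,fg01}, we evaluate local formulas on groups of consecutive breadth-first layers. The letters that belong to such a group are scattered over the contour word, and we have no time to sort them. Instead we run one visibly pushdown
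automaton for each group. All these automata can share a single pushdown.

\begin{theorem}\label{thm:planar}
Every planar spectrum is in $\NTIME(n)$.
\end{theorem}

\begin{proof}
Let $X=\spec_\cP(\phi)$, and let $\phi'$ be given by Lemma~\ref{lm:label} for $d=5$. A planar graph can be made connected by adding edges, without losing planarity. So, by Observation~\ref{ob:contour}, $n\in X$ if and only if there is a contour word of length at most
$8n$, with $n$ letters $\downarrow$, whose labeled graph satisfies $\phi'$.

We write $\phi'$ as $\exists x_1\cdots\exists x_l\,\forall y.\,\psi$ according to Proposition~\ref{pro:local}, with radius $r$. The machine will guess the values of $x_1,\dots,x_l$ by putting each of $l$ new unary labels $C_1,\dots,C_l$ on exactly one vertex.
It will also guess the truth values of the atomic formulas in the variables $x_1,\dots,x_l$. Given the latter guess, we transform $\psi$ into a formula $\eta(y)$. An atomic formula that contains only variables $x_i$ is replaced by its guessed truth value.
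An atomic formula $A(x_i,z)$, where $z$ is another variable, is replaced by $\exists x.(C_i(x)\wedge A(x,z))$. Moreover, $\eta(y)$ says that if $y$ has label $C_i$, then the guessed truth values that involve $x_i$ are correct. Then $\phi'$ holds if and only if, for some
guesses, all vertices satisfy $\eta$. With $b=r+1$, the truth of $\eta(y)$ does not change when we pass to an induced subgraph that contains all vertices at distance at most $b$ from $y$.

Let $u$ be a contour word. For $i\in\nat$, let $G_i$ be the labeled subgraph that is induced by the vertices with depth between $i-b$ and $i+b$. Since the depths of adjacent vertices differ by at most one, $\eta$ can be evaluated in $G_i$ for the vertices of depth $i$.
Let $u_i$ be the subsequence of $u$ that consists of the letters $\downarrow$ of the vertices of $G_i$, and of those pairs of matching brackets for which both vertices are in $G_i$. We annotate each letter of $u_i$ with its depth minus $i$. Thus $u_i$ is a
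well-bracketed word over an alphabet that does not depend on $i$, and its matching is inherited from $u$.

The graph $G_i$ is first-order definable in $u_i$, by formulas that do not depend on $i$. Indeed, its vertices are the letters $\downarrow$. The parent of a vertex, if it is in $G_i$, is the last preceding $\downarrow$ whose depth is smaller by one. The vertex of a bracket
is the last preceding $\downarrow$ of the same depth. Hence, by Proposition~\ref{pro:vpa}, there is a deterministic visibly pushdown automaton $\mathcal A$ that accepts $u_i$ if and only if all vertices of depth $i$ satisfy $\eta$.

On input $1^n$ the machine guesses a word $u$ of length at most $8n$ and reads it once, from left to right. It checks the number of vertices, the labels $C_i$, and that the arrows and the brackets are balanced. It performs two further tasks.

First, it checks the indices $\delta$. It keeps a pushdown of signed unary counters, one for each open bracket and one at the bottom. An arrow changes the topmost counter by one. An opening bracket pushes its index and starts a new counter at $0$. At a closing bracket
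the topmost counter must equal the indices of both brackets; it is then removed and added to the counter below. Since its value is in $\{-1,0,1\}$, each letter costs a constant number of steps.

Second, it runs $\mathcal A$ on all words $u_i$ simultaneously. Cell $i$ of a work tape holds the current state of $\mathcal A$ on $u_i$, a blank cell standing for the initial state. The head of this tape follows the current depth. A letter of depth $d$ belongs only to words $u_i$
with $|i-d|\leq b$, and the letter itself, by its index $\delta$ in case of a bracket, determines for which differences $i-d$ it does. So the affected states can be updated in a constant number of steps. At an opening bracket, the symbols pushed by the affected copies of
$\mathcal A$ are pushed on a common pushdown, as one tuple indexed by $i-d$. Since the brackets of $u$ are balanced, this tuple is on top when the matching bracket is read. That bracket affects the same copies, and its index $\delta$ tells which component of the tuple
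belongs to which copy.

Finally, the machine checks that the state in cell $i$ is final for every depth $i$ that occurs. The total number of steps is $O(n)$.
\end{proof}

\subsection{Queue Layouts}\label{sec:queue}

A \emph{$k$-queue layout} of a graph \cite{hr92} is a linear order of its vertices together with a partition of its edges into at most $k$ \emph{queues}, such that no queue contains edges $uv$ and $u'v'$ with $u<u'<v'<v$. We denote by $\cQ_k$ the class of graphs
that have such a layout. It is closed under subgraphs.

\begin{proposition}[\cite{djmmuw20}]\label{pro:queue}
For every graph $H$ there is a number $k$ such that every graph without a minor $H$ is in $\cQ_k$.
\end{proposition}

A \emph{monotone structure} has a universe $[L]$, unary relations, and total nondecreasing functions from $[L]$ to $[L]$. A relation is encoded by its characteristic word, and a function $f$ by the word
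\[
0^{f(0)}\,1\,0^{f(1)-f(0)}\,1\cdots 0^{f(L-1)-f(L-2)}\,1
\]
of length less than $2L$. The connection between order-preserving functions and linear time on Turing machines is due to \cite{lss99}, and quantifier elimination with unary functions is a known method for sparse structures \cite{dg07,dkt13}. In the next lemma the two are
combined: all functions that are needed for the elimination are again nondecreasing.

\begin{lemma}\label{lm:monotone}
For every sentence about monotone structures there is a deterministic multitape Turing machine that decides its truth, from the encoding, in $O(L)$ steps.
\end{lemma}

\begin{proof}
For a nondecreasing function $f$ and a set $U\subseteq[L]$ we define
\begin{align*}
f^-(z)&=\min\{y\mid f(y)\geq z\},\\
f^+(z)&=\min\{y\mid f(y)>f(z)\},\\
\mathrm{next}_U(z)&=\min\{y\in U\mid y\geq z\},
\end{align*}
where the minimum of the empty set is taken to be $L-1$. These functions are nondecreasing. Their encodings can be computed in $O(L)$ steps, by scanning the encodings of $f$ and $U$ with the help of unary counters. The same holds for $f\circ g$, for the constant function $0$,
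for the sets $\{y\mid f(y)\in U\}$ and $\{y\mid f(y)=g(y)\}$, and for Boolean combinations of sets. We call a function or set \emph{derived} if it is obtained from those of the structure, and the identity, by a fixed sequence of these operations.

We show that every formula is equivalent to a quantifier-free formula with derived functions and sets (allowing a dummy free variable). This suffices, because a quantifier-free formula with one variable defines a derived set. By induction and disjunctive normal form, it is enough to consider
\[
\exists y.\Big(y\in U\wedge\bigwedge_{i=1}^{a}f_i(y)=t_i\wedge\bigwedge_{j=1}^{b}g_j(y)\neq s_j\Big),
\]
where the $t_i$ and $s_j$ are terms that do not contain $y$. We may assume that $a\geq 1$, since an equation between two constant functions $0$ can be added.

Fix the values of the other variables, suppose that there is a witness, and let $y^*$ be the least one. Let $z$ be the largest of the numbers $f_i^-(t_i)$. Then $z\leq y^*$, and every element of $U$ between $z$ and $y^*$ satisfies all the equations, because the $f_i$ are
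nondecreasing. One such element is $y_0=\mathrm{next}_U(z)$. Suppose that we have found such an element $y_h<y^*$. It is not a witness, so $g_j(y_h)=s_j$ for some $j$. Then $g_j(y^*)>s_j$, and hence $y_{h+1}=\mathrm{next}_U(g_j^+(y_h))$ is an element of $U$ with
$y_h<y_{h+1}\leq y^*$. Since $g_j(y)>s_j$ for all $y\geq y_{h+1}$, the index $j$ is not used again. So we reach $y^*$ after at most $b$ repetitions.

Thus $y^*$ is the value of one of finitely many terms, each obtained from a term $\mathrm{next}_U(f_i^-(t_i))$ by applying at most $b$ of the functions $\mathrm{next}_U\circ g_j^+$. The quantifier can be replaced by the disjunction over these terms.
\end{proof}

\begin{theorem}\label{thm:queue}
For every sentence $\phi$ and every $k\geq 1$, the set $\spec_{\cQ_k}(\phi)$ is in $\NTIME(n)$.
\end{theorem}

\begin{proof}
Consider a queue on the vertex set $[n]$, and list its edges $(u_0,v_0),(u_1,v_1),\dots$ in lexicographic order, with $u_j<v_j$. The queue condition means that the sequence of the $v_j$ is nondecreasing too. Hence $u_j+v_j$ is strictly increasing, and the queue has fewer
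than $2n$ edges. In particular, the graphs in $\cQ_k$ are $4k$-degenerate. Let $\phi'$ be given by Lemma~\ref{lm:label} for $d=4k$.

On input $1^n$ the machine guesses a monotone structure with universe $[2n]$. It has the relation $[n]$ as the set of vertices, and further unary relations for vertex labels. For each of the $k$ queues it has a set $J$ of edge numbers, two nondecreasing functions
$j\mapsto u_j$ and $j\mapsto v_j$, and unary relations that give the labels of edge $j$ in both directions. The machine checks, with unary counters, that $u_j<v_j<n$ for all $j\in J$. Every such structure describes a labeled graph in $\cQ_k$ (repeated edges being
ignored), and every labeled graph in $\cQ_k$ with $n$ vertices has such a description. The labeled graph is first-order definable in the monotone structure. So $\phi'$ can be evaluated in $O(n)$ steps by Lemma~\ref{lm:monotone}.
\end{proof}

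\section{The Separation Theorem}

It remains to put the lower and upper bounds together.

\begin{theorem}\label{thm:main}
Every planar spectrum is a subcubic spectrum. There is a subcubic spectrum $X$ such that
\begin{enumerate}
\item[(1)] $X$ is not in $\NTIME(n)$,
\item[(2)] $X$ is not a planar spectrum, and
\item[(3)] if $X=\spec(\phi)$, for a sentence $\phi$ over any vocabulary, then every graph is a minor of the Gaifman graph of some model of $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:planar} and~\ref{thm:sim}(1).

Let $t(n)=n\,\lceil\log\log\log(n+16)\rceil$. This function is time-constructible, and $n=o(t(n))$. By Proposition~\ref{pro:zak} there is a set $X\in\NTIME(t)$ that satisfies (1). Since $t(n)=o(n\log\log n)$, it is a subcubic spectrum by
Theorem~\ref{thm:sim}(1). It satisfies (2) by Theorem~\ref{thm:planar}. Finally, suppose that $X=\spec(\phi)$ and that the Gaifman graphs of the models of $\phi$ exclude some minor. By Proposition~\ref{pro:queue} they are all in $\cQ_k$ for some $k$.
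Then $X=\spec_{\cQ_k}(\phi)$, and Theorem~\ref{thm:queue} contradicts (1).
\end{proof}

\section{Conclusion}

We have compared two restrictions on the models of first-order sentences. Planar models of size $n$ can do no more than a nondeterministic Turing machine with $O(n)$ steps, whereas models of bounded degree can certify $O(n\log\log n)$ steps. The difference comes from
storing data as permutations and comparing them along links, and it already shows for subcubic graphs without labels.

We have not determined the class of bounded-degree spectra. The factor $\log\log n$ arises because a table must fit into the model. A field then has only $O(\log n)$ bits, and needs only $O(\log n/\log\log n)$ positions. Longer records would hold more bits per position, and could
still be compared along links, but we know no way to compute with their values. So a gap remains between Theorem~\ref{thm:sim} and the upper bound of \cite{dk17}.

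We also do not know whether every bounded-degree spectrum is subcubic. A negative answer does not follow from Theorem~\ref{thm:sim}, although the two parts of that theorem have different time bounds.

Finally, part (3) of Theorem~\ref{thm:main} concerns sentences whose models all exclude a minor, whereas part (2) allows a sentence to have nonplanar models and disregards them. We leave open whether $\spec_\cC(\phi)$ is in $\NTIME(n)$ for every proper minor-closed
class $\cC$ and every sentence $\phi$. By the proof of Theorem~\ref{thm:queue}, it would suffice to recognize the graphs of $\cC$, given by the encoding of a queue layout, in nondeterministic linear time.

\begin{thebibliography}{99}

\bibitem{am09} R.~Alur and P.~Madhusudan. Adding nesting structure to words. \emph{J. ACM}, 56(3), 2009.

\bibitem{bak94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1):153--180, 1994.

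\bibitem{begkn94} M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan, and M.~Naor. Checking the correctness of memories. \emph{Algorithmica}, 12:225--244, 1994.

\bibitem{dk17} A.~Dawar and E.~Kopczy\'nski. Bounded degree and planar spectra. \emph{Log. Methods Comput. Sci.}, 13(4), 2017.

\bibitem{djmmuw20} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4), 2020.

\bibitem{dfl97} A.~Durand, R.~Fagin, and B.~Loescher. Spectra with only unary function symbols. In \emph{Computer Science Logic (CSL 1997)}, LNCS 1414. Springer, 1998.

\bibitem{dg07} A.~Durand and E.~Grandjean. First-order queries on structures of bounded degree are computable with constant delay. \emph{ACM Trans. Comput. Log.}, 8(4), 2007.

\bibitem{djmm12} A.~Durand, N.~D. Jones, J.~A. Makowsky, and M.~More. Fifty years of the spectrum problem: survey and new results. \emph{Bull. Symb. Log.}, 18(4):505--553, 2012.

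\bibitem{dkt13} Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM}, 60(5), 2013.

\bibitem{veb89} P.~van Emde Boas. Space measures for storage modification machines. \emph{Inform. Process. Lett.}, 30(2):103--110, 1989.

\bibitem{ev20} J.~Engelfriet and H.~Vogler. A B\"uchi-Elgot-Trakhtenbrot theorem for automata with MSO graph storage. \emph{Discrete Math. Theor. Comput. Sci.}, 22(4), 2020.

\bibitem{fag74} R.~Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In \emph{Complexity of Computation}, SIAM-AMS Proceedings 7, pages 43--73, 1974.

\bibitem{fm04} E.~Fischer and J.~A. Makowsky. On spectra of sentences of monadic second order logic with counting. \emph{J. Symb. Log.}, 69(3):617--640, 2004.

\bibitem{fg01} M.~Frick and M.~Grohe. Deciding first-order properties of locally tree-decomposable structures. \emph{J. ACM}, 48(6):1184--1206, 2001.

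\bibitem{gra90} E.~Grandjean. First-order spectra with one variable. \emph{J. Comput. System Sci.}, 40(2):136--153, 1990.

\bibitem{gs89} Y.~Gurevich and S.~Shelah. Nearly linear time. In \emph{Logic at Botik '89}, LNCS 363, pages 108--118. Springer, 1989.

\bibitem{hs65} J.~Hartmanis and R.~E. Stearns. On the computational complexity of algorithms. \emph{Trans. Amer. Math. Soc.}, 117:285--306, 1965.

\bibitem{hr92} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{hpv75} J.~Hopcroft, W.~Paul, and L.~Valiant. On time versus space and related problems. In \emph{Proc. 16th FOCS}, pages 57--64, 1975.

\bibitem{js74} N.~D. Jones and A.~L. Selman. Turing machines and the spectra of first-order formulas. \emph{J. Symb. Log.}, 39(1):139--150, 1974.

\bibitem{lss99} C.~Lautemann, N.~Schweikardt, and T.~Schwentick. A logical characterisation of linear time on nondeterministic Turing machines. In \emph{STACS 1999}, LNCS 1563, pages 143--152. Springer, 1999.

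\bibitem{mul67} R.~C. Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.}, 19:174--183, 1967.

\bibitem{sch52} H.~Scholz. Ein ungel\"ostes Problem in der symbolischen Logik. \emph{J. Symb. Log.}, 17:160, 1952.

\bibitem{sb99} T.~Schwentick and K.~Barthelmann. Local normal forms for first-order logic with applications to games and automata. \emph{Discrete Math. Theor. Comput. Sci.}, 3(3):109--124, 1999.

\bibitem{zak83} S.~\v{Z}\'ak. A Turing machine time hierarchy. \emph{Theoret. Comput. Sci.}, 26(3):327--333, 1983.

\end{thebibliography}

\end{document}
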